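\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\sh}{\mathfrak{sh}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\bj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Quantum polylogarithms at rational $\hbar$\\ via Euler's beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
A theorem of Goncharov says that for rational $\hbar$ every quantum polylogarithm is a mixed Tate period, and that the two notions of weight agree.

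We give a short proof which uses no residues. It consists of Euler's beta integral, Pascal's rule, and the fact that a primitive vanishing at infinity is unique.

The proof gives a closed formula in terms of multiple polylogarithms, for any depth and any integer indices. This formula also corrects the one in the original statement, where some terms are missing.
\end{abstract}

\section{Introduction}

\subsection{The quantum dilogarithm at $\hbar=1$}

Put $\sh(p):=e^p-e^{-p}$. At $\hbar=1$ the quantum dilogarithm, in its logarithmic form, is
$$
\F(\omega)=\int_{\R+i0}\frac{e^{-ip\omega}}{\sh^2(\pi p)}\,\frac{dp}{p}.
$$
Differentiation in $\omega$ removes the factor $1/p$ and leaves a beta integral, equal to
$\frac{\omega}{2\pi i}\frac{e^\omega}{1-e^\omega}$. Since $\F(\omega)\to0$ as $\omega\to-\infty$, one gets the known formula
\begin{equation}\label{dilog}
\F(\omega)=\frac{\omega\,\Li_1(e^\omega)-\Li_2(e^\omega)}{2\pi i}.
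\end{equation}
We show that this argument works for all quantum polylogarithms and all rational $\hbar$.

\subsection{Multiple polylogarithms and periods}\label{periods}

For $\bn=(n_1,\dots,n_m)\in\Z^m$ put $|\bn|:=n_1+\dots+n_m$. Let $\one_k$ be the $k$-th basis vector of $\Z^m$. We write multiple polylogarithms in the coordinates
\begin{equation}\label{L}
\begin{split}
\LL_\bn(x_1,\dots,x_m):={}&\sum_{l_1,\dots,l_m>0}
\frac{x_1^{l_1}\cdots x_m^{l_m}}{l_1^{n_1}(l_1+l_2)^{n_2}\cdots(l_1+\dots+l_m)^{n_m}}\\
={}&\Li_{n_1,\dots,n_m}\Bigl(\frac{x_1}{x_2},\dots,\frac{x_{m-1}}{x_m},x_m\Bigr).
\end{split}
\end{equation}
The series converges when all $|x_k|<1$. Termwise differentiation gives
\begin{equation}\label{dL}
(x_1\partial_{x_1}+\dots+x_k\partial_{x_k})\,\LL_\bn=\LL_{\bn-\one_k}.
\end{equation}

Consider a variation of mixed Tate motives on a smooth variety $X$ over a number field. A \emph{period} is the pairing of an algebraic section of its de Rham realization with a flat rational section of the dual Betti realization. The period has \emph{weight} $w$ if the former section lies in $F^w\cap W_{2w}$. Direct sums and tensor products show that $\Q$-linear combinations preserve the weight, and that weights add under multiplication. We use the following standard examples, see \cite{G01}, \cite{DG}.

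\begin{itemize}
\item The constants $(2\pi i)^{\pm1}$ are periods of weight $\pm1$. The logarithm of an invertible function on $X$ is a period of weight $1$.
\item Let $x_k$, $1-x_k$ and $x_k-x_l$, $k\ne l$, be invertible functions on $X$, and let all $n_k>0$. Then $\LL_\bn(x_1,\dots,x_m)$ is a period of weight $|\bn|$.
\end{itemize}
This is the same motivic input as in \cite{G26}. If some $n_k\le0$, then by (\ref{dL}) the function $\LL_\bn$ is an iterated derivative of one with positive indices. So it is still a period, because the Gauss--Manin connection is algebraic. In this case, as in \cite{G26}, the weight $|\bn|$ is a formal count, in which each derivative contributes $-1$.

\subsection{Quantum polylogarithms at rational $\hbar$}

Fix $\ba,\bb\in\Z_{\ge0}^m$ with $d_k:=a_k+b_k\ge1$ for all $k$. This condition is needed for convergence.

\begin{definition}[{\cite[Definition 1.2]{G26}}]
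Let $\hbar>0$ and $\bn\in\Z^m$. The quantum polylogarithm of depth $m$ and weight $|\bn|$ is the function of $\omega=(\omega_1,\dots,\omega_m)$ given by
\begin{equation}\label{F}
\F^\hbar_{\ba,\bb,\bn}(\omega):=i^{|\bn|-m}\int_{(\R+i\varepsilon)^m}\ \prod_{k=1}^m
\frac{e^{-ip_k\omega_k}}{\sh^{a_k}(\pi p_k)\,\sh^{b_k}(\pi\hbar p_k)}\,
\frac{dp_k}{(p_1+\dots+p_k)^{n_k}}.
\end{equation}
\end{definition}

Here $|\im\omega_k|<\pi(a_k+b_k\hbar)$ and $0<\varepsilon<\min(1,1/\hbar)$. By Cauchy's theorem the choice of $\varepsilon$ does not matter. Our aim is the following result.

\begin{theorem}[{Goncharov \cite[Theorem 1.3]{G26}}]\label{main}
If $\hbar$ is rational, then $\F^\hbar_{\ba,\bb,\bn}$ is a weight $|\bn|$ period of a variation of mixed Tate motives.
\end{theorem}

Nothing is lost by taking $\hbar>0$. Changing the sign of $\hbar$ multiplies the integrand by $(-1)^{|\bb|}$. The value $\hbar=0$ is allowed only if $\bb=\zero$, and then $\hbar$ does not occur. So let $\hbar=r/s$, where $r,s$ are positive integers. To state the precise result we need two pieces of notation.

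\paragraph{The shifts.} Let $\Theta_{a,b}$ be the list, with repetitions, of the $r^as^b$ rational numbers
$$
\sum_{l=1}^{a}\frac{2\mu_l-1}{2r}+\sum_{l=1}^{b}\frac{2\nu_l-1}{2s},
\qquad \mu_l\in\{1,\dots,r\},\quad \nu_l\in\{1,\dots,s\}.
$$
Put $\Theta:=\Theta_{a_1,b_1}\times\dots\times\Theta_{a_m,b_m}$. Each $\theta\in\Theta$ determines the variables
\begin{equation}\label{var}
\lambda_k:=\frac{\omega_k}{2\pi i r}+\theta_k,\qquad
x_k:=e^{2\pi i\lambda_k}=e^{2\pi i\theta_k}e^{\omega_k/r}.
\end{equation}

\paragraph{The polynomials.} Write $\binom{y}{j}:=y(y-1)\cdots(y-j+1)/j!$ for $j\ge0$, and $\binom{y}{j}:=0$ for $j<0$. Put $\binom{-\bn}{\bj}:=\prod_k\binom{-n_k}{j_k}$. For $\bj\in\Z^m_{\ge0}$ set
$$
P_\bj(\lambda):=\prod_{k=1}^m(\partial_{\lambda_1}+\dots+\partial_{\lambda_k})^{j_k}
\left[\binom{\lambda_1-1}{d_1-1}\cdots\binom{\lambda_m-1}{d_m-1}\right]
\in\Q[\lambda_1,\dots,\lambda_m].
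$$
These polynomials vanish for $|\bj|>\sum_k(d_k-1)$, so the sum below is finite.

\begin{theorem}\label{formula}
On the domain
$$
U:=\{\omega\in\C^m:\ \re\omega_k<0,\ \ |\im\omega_k|<\pi(a_k+b_k\hbar)\ \text{ for all }k\}
$$
one has, for every $\bn\in\Z^m$,
\begin{equation}\label{star}
\F^{r/s}_{\ba,\bb,\bn}(\omega)=r^{|\bn|-m}\sum_{\theta\in\Theta}\ \sum_{\bj\in\Z_{\ge0}^m}
\binom{-\bn}{\bj}\,\frac{P_\bj(\lambda)}{(2\pi i)^{|\bj|}}\ \LL_{\bn+\bj}(x).
\end{equation}
\end{theorem}

The identity then persists under analytic continuation from $U$.

\subsection{Connections with earlier work}

\begin{enumerate}
\item \emph{The original argument.} The only earlier treatment of arbitrary depth known to us is \cite{G26}. There the problem is reduced to $\hbar=1$ by distribution relations. Then all $m$ contours are closed at infinity, and residues are summed over an infinite $m$-dimensional array of multiple poles.

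We do not close contours or take residues, and $\hbar=1$ plays no special role. Both sides of (\ref{star}) satisfy the same differential equations, so it is enough to compare them at $\bn=\zero$. There the variables separate, and a single one-dimensional integral remains.

\item \emph{A correction.} Up to normalization of the arguments and of the constant factors, the formulas displayed in \cite[Theorems 1.5 and 1.7]{G26} are the $\bj=\zero$ part of (\ref{star}). The other terms cannot be dropped. Indeed, those formulas would make (\ref{dilog}) a polynomial in $\omega$ times $\Li_1(e^\omega)$. Then $\Li_2(e^\omega)/\Li_1(e^\omega)$ would be a polynomial, whereas it is non-constant and tends to $1$ as $\omega\to-\infty$. The terms are lost in \cite[Lemma 3.4]{G26}, where the factors $(p_1+\dots+p_k)^{-n_k}$ are replaced by their values at a multiple pole. The restored terms also have weight $|\bn|$, so Theorem \ref{main} holds as stated.

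\item \emph{The ingredients.} Garoufalidis and Kashaev \cite[Sections 1.4 and 3]{GK} evaluated the case $m=a=b=n=1$ for all positive rational $\hbar$, including (\ref{dilog}). They too differentiate first, and then use residues. Starting from $n=0$, and expanding in the derivatives of a polynomial, both appear for $m=1$, $b=0$ in \cite[Lemma 5.4]{G26}. The differential equations for (\ref{F}) are \cite[Proposition 3.5]{G26}, and the geometric sum (\ref{geom}) below is the identity behind the distribution relations. We prove everything that we need of these.
\end{enumerate}

\section{A closed formula for quantum polylogarithms}

\subsection{Differential equations}

Put $v_k:=\one_1+\dots+\one_k$, and let $D_k:=\partial_{\omega_1}+\dots+\partial_{\omega_k}$ be the derivative along $v_k$. If $\omega\in U$, then the ray $\omega-tv_k$, $t\ge0$, lies in $U$.

\begin{definition}
A ladder is a family $(H_\bn)_{\bn\in\Z^m}$ of holomorphic functions on $U$ such that, for all $\bn$, $k$ and $\omega\in U$,
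$$
D_kH_\bn=H_{\bn-\one_k},\qquad \lim_{t\to+\infty}H_\bn(\omega-tv_k)=0.
$$
\end{definition}

\begin{lemma}\label{unique}
A ladder is determined by its term $H_\zero$.
\end{lemma}

\begin{proof}
The terms $H_\bn$ and $H_{\bn-\one_k}$ determine each other:
\begin{equation}\label{up}
H_{\bn-\one_k}=D_kH_\bn,\qquad H_\bn(\omega)=\int_0^\infty H_{\bn-\one_k}(\omega-tv_k)\,dt.
\end{equation}
Every $\bn$ is reached from $\zero$ by steps $\pm\one_k$.
\end{proof}

\begin{lemma}\label{ladder}
Each side of (\ref{star}) is a ladder.
\end{lemma}

\begin{proof}
\emph{The left side.} For $p=\xi+i\varepsilon$ with $\xi\in\R$ we have
$$
\left|\frac{e^{-ip\omega_k}}{\sh^{a_k}(\pi p)\,\sh^{b_k}(\pi\hbar p)}\right|
\le C\,e^{\varepsilon\re\omega_k}\,e^{-(\pi(a_k+b_k\hbar)-|\im\omega_k|)\,|\xi|}.
$$
On the contour $|p_1+\dots+p_k|\ge\varepsilon$, so the other factors in (\ref{F}) grow at most polynomially. Hence the integral converges absolutely and locally uniformly on $U$, and
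\begin{equation}\label{bound}
|\F^\hbar_{\ba,\bb,\bn}(\omega)|\le C'e^{\varepsilon\re(\omega_1+\dots+\omega_m)},
\end{equation}
with $C'$ independent of $\re\omega$. This gives the limit condition. The operator $D_k$ multiplies the integrand by $i^{-1}(p_1+\dots+p_k)$, which replaces $\bn$ by $\bn-\one_k$ in (\ref{F}).

\emph{The right side.} Fix $\theta\in\Theta$, and let $G_\bn$ be its contribution to (\ref{star}). Put $Q_\bj:=(2\pi i)^{-|\bj|}P_\bj(\lambda)$. By (\ref{var}) and (\ref{dL}),
$$
rD_kQ_\bj=Q_{\bj+\one_k},\qquad rD_k\LL_\bn(x)=\LL_{\bn-\one_k}(x).
$$
So the Leibniz rule, followed by Pascal's rule, gives
$$
D_kG_\bn=r^{|\bn|-1-m}\sum_{\bj}
\left[\binom{-\bn}{\bj}+\binom{-\bn}{\bj-\one_k}\right]Q_\bj\,\LL_{\bn-\one_k+\bj}(x)
=G_{\bn-\one_k}.
$$
On $U$ all $|x_l|<1$. Along the ray $\omega-tv_k$ no $|x_l|$ increases, and $x_1$ is multiplied by $e^{-t/r}$. Every series (\ref{L}) is divisible by $x_1$, so it is $O(e^{-t/r})$ on the ray. The $Q_\bj$ are polynomials in $t$. Thus $G_\bn(\omega-tv_k)\to0$.
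\end{proof}

\subsection{The value at $\bn=\zero$}

We use Euler's beta integral and reflection formula \cite[Chapter XII]{WW}:
$$
\int_0^\infty\frac{y^{\lambda-1}\,dy}{(1+y)^d}=\frac{\Gamma(\lambda)\Gamma(d-\lambda)}{\Gamma(d)},
\qquad \Gamma(\lambda)\Gamma(1-\lambda)=\frac{\pi}{\sin\pi\lambda}.
$$
Here $0<\re\lambda<d$ and $\lambda\notin\Z$. If $d$ is a positive integer, then $\Gamma(d-\lambda)=\Gamma(1-\lambda)\prod_{l=1}^{d-1}(l-\lambda)$, and so
\begin{equation}\label{beta}
\int_0^\infty\frac{y^{\lambda-1}\,dy}{(1+y)^d}=(-1)^{d-1}\binom{\lambda-1}{d-1}\frac{\pi}{\sin\pi\lambda}.
\end{equation}

\begin{lemma}\label{base}
Formula (\ref{star}) holds for $\bn=\zero$.
\end{lemma}

\begin{proof}
Only $\bj=\zero$ contributes, and $\LL_\zero(x)=\prod_kx_k/(1-x_k)$. So both sides are products over $k$. We may therefore take $m=1$ and drop the index $k$.

Choose $\varepsilon=1/(2r)$ and put $u:=2\pi rp\in\R+\pi i$. Then $\pi p=u/(2r)$ and $\pi\hbar p=u/(2s)$. The geometric sum
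\begin{equation}\label{geom}
\frac{1}{\sh(u/(2r))}=\frac{1}{e^u-1}\sum_{\mu=1}^re^{(2\mu-1)u/(2r)},
\end{equation}
together with the same identity for $s$, gives
$$
\frac{e^{-ip\omega}}{\sh^a(\pi p)\,\sh^b(\pi\hbar p)}=\sum_{\theta\in\Theta_{a,b}}\frac{e^{\lambda u}}{(e^u-1)^d}.
$$
Let $\delta:=\frac a{2r}+\frac b{2s}$. Then $\delta\le\theta\le d-\delta$, while $\omega\in U$ means that $|\re\lambda-\theta|<\delta$ and $\im\lambda>0$. Hence (\ref{beta}) applies to each $\lambda$. Substituting $u=\pi i+\log y$, we get
\begin{align*}
\F^{r/s}_{a,b,0}(\omega)
&=\frac1{2\pi ir}\sum_\theta(-1)^de^{\pi i\lambda}\int_0^\infty\frac{y^{\lambda-1}\,dy}{(1+y)^d}\\
&=\frac1r\sum_\theta\binom{\lambda-1}{d-1}\frac{-e^{\pi i\lambda}}{2i\sin\pi\lambda}
=\frac1r\sum_\theta\binom{\lambda-1}{d-1}\frac{x}{1-x}.\qedhere
\end{align*}
\end{proof}

Lemmas \ref{unique}, \ref{ladder} and \ref{base} together prove Theorem \ref{formula}.

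\subsection{The weight}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N:=2rs$ and $z_k:=e^{\omega_k/r}$. Consider the variety
$$
X:=\{z\in\mathbb A^m:\ z_k^N\ne0,1,\quad z_k^N\ne z_l^N\ \text{ for }k\ne l\}
$$
over $\Q(e^{2\pi i/N})$. Each $x_k$ is $z_k$ times an $N$-th root of unity, so $x_k$, $1-x_k$ and $x_k-x_l$ are invertible on $X$. By Section \ref{periods}, the function $(2\pi i)^{-|\bj|}\LL_{\bn+\bj}(x)$ is a period on $X$ of weight $|\bn|$. The functions $\lambda_k=\frac{\log z_k}{2\pi i}+\theta_k$ are periods of weight $0$, and hence so are the $P_\bj(\lambda)$. Thus (\ref{star}) is a finite $\Q$-linear combination of periods of weight $|\bn|$.
\end{proof}

\section{Examples}

\begin{enumerate}
\item Let $\ba=(1,\dots,1)$, $\bb=\zero$ and $r=s=1$. Then (\ref{star}) has a single term:
$$
\F^1_{\ba,\zero,\bn}(\omega)=\Li_{n_1,\dots,n_m}(e^{\omega_1-\omega_2},\dots,e^{\omega_{m-1}-\omega_m},-e^{\omega_m}).
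$$
This recovers the integral presentation of multiple polylogarithms in \cite[Corollary 2.2]{G26}.

\item Let $m=a=b=1$. At $\hbar=1$ and $\hbar=2$ we get
\begin{align*}
\F^1_{1,1,n}(\omega)&=\frac{\omega}{2\pi i}\,\Li_n(e^\omega)-\frac{n}{2\pi i}\,\Li_{n+1}(e^\omega),\\
\F^2_{1,1,n}(\omega)&=2^{n-1}\sum_{\pm}\left[\Bigl(\frac{\omega}{4\pi i}\pm\frac14\Bigr)\Li_n(\pm ie^{\omega/2})
-\frac{n}{2\pi i}\,\Li_{n+1}(\pm ie^{\omega/2})\right].
\end{align*}
The first line at $n=1$ is (\ref{dilog}).

\item Let $m=2$, $\ba=\bb=(1,1)$ and $\hbar=1$. With every $\LL$ evaluated at $(e^{\omega_1},e^{\omega_2})$,
\begin{align*}
(2\pi i)^2\F^1_{\ba,\bb,\bn}(\omega)={}&\omega_1\omega_2\,\LL_{n_1,n_2}-n_1\omega_2\,\LL_{n_1+1,n_2}
-n_2(\omega_1+\omega_2)\,\LL_{n_1,n_2+1}\\
&+n_1n_2\,\LL_{n_1+1,n_2+1}+n_2(n_2+1)\,\LL_{n_1,n_2+2}.
\end{align*}
\end{enumerate}

\section{Concluding remarks}

The first half of the proof of Lemma \ref{ladder} works for any $\hbar>0$. Suppose that all $n_k\ge1$, and put $f_k:=\F^\hbar_{a_k,b_k,0}$. Starting from $\bn=\zero$, apply the integral in (\ref{up}) $n_k$ times for each $k$. All integrals converge absolutely by (\ref{bound}), and we obtain
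$$
\F^\hbar_{\ba,\bb,\bn}(\omega)=\int_{\R_{>0}^m}\ \prod_{k=1}^mf_k(\omega_k-t_k-\dots-t_m)\,\frac{t_k^{n_k-1}\,dt_k}{(n_k-1)!},
\qquad\omega\in U.
$$
In the variables $\tau_k=-(t_k+\dots+t_m)$ this is an iterated integral, with the leftmost form integrated first:
$$
\F^\hbar_{\ba,\bb,\bn}(\omega)=\int_{-\infty}^0
\underbrace{f_1(\omega_1+\tau)d\tau\circ d\tau\circ\dots\circ d\tau}_{n_1}\circ\dots\circ
\underbrace{f_m(\omega_m+\tau)d\tau\circ d\tau\circ\dots\circ d\tau}_{n_m}.
$$
A footnote to the shuffle relations in \cite{G26} notes the apparent lack of an iterated integral presentation. The formula above supplies one, with transcendental forms. It also explains Theorem \ref{main}: the parameter $\hbar$ enters only through the one-variable functions $f_k(\omega)$, and for $\hbar=r/s$ these are polynomials in $\omega/(2\pi i)$ whose coefficients are rational functions of $e^{\omega/r}$.

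\end{document}
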